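\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\del}{\backslash}
\newcommand{\tw}{\operatorname{tw}}

\title{Tree-width has large excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a graph or matroid whose tree-width exceeds $k$, and suppose that
deleting or contracting any element brings the tree-width down to at most $k$.
We prove that $M$ can have more than $2^{\sqrt k-4}$ elements, even when it is a
planar graph. Thus the excluded minors for tree-width are not of polynomial
size. We also prove that their number is at least doubly exponential in
$\sqrt k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph. A {\sl tree-decomposition} of $G$ is a tree
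whose nodes carry subsets of $V(G)$, called {\sl bags}, such that the ends of
each edge share a bag and the nodes whose bags contain a given vertex form a
non-empty subtree. The {\sl tree-width} $\tw(G)$ is the least $k$ for which $G$
has a tree-decomposition with bags of size at most $k+1$. We call $G$ an
{\sl excluded minor for tree-width $k$} if $\tw(G)>k$ and every proper minor of
$G$ has tree-width at most $k$.

Our results are the following.

\begin{thm}\label{size}
Let $k$ and $s$ be positive integers with $k\geq 9s$. There is a planar graph
$G$ with $\tw(G)=k$ such that every minor of $G$ with at most
$2^{\sqrt{k/s}-4}$ edges has tree-width at most $k-s$.
\end{thm}

\begin{thm}\label{number}
For all sufficiently large $k$ there are at least $2^{2^{\sqrt k-4}}$ pairwise
non-isomorphic excluded minors for tree-width $k$.
\end{thm}

Hlin\v{e}n\'y and Whittle \cite{HW} extended tree-width to matroids, and both
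theorems carry over.

\begin{cor}\label{matroids}
For every $k\geq 8$, some planar graph with more than $2^{\sqrt k-4}$ edges is
an excluded minor for tree-width $k$, and its cycle matroid is an excluded minor
for the matroids of tree-width at most $k$. For all sufficiently large $k$, this
class of matroids has at least $2^{2^{\sqrt k-4}}$ non-isomorphic graphic
excluded minors.
\end{cor}

These results belong to a line of work that asks how many elements can be
neither deleted nor contracted without loss of connectivity. For the
connectivity between one pair of sets in a matroid, Tutte \cite{Tutte} showed
that there are no such elements outside the two sets. For two pairs, Chen and
Whittle \cite{CW}, extending work of Huynh and van Zwam \cite{HZ}, bounded their
number in terms of the two connectivities. They conjectured that the grid, which
gives a quadratic number, is extremal.

There is reason to expect similar behaviour from tree-width. Using a polynomial
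bound for two pairs of sets in a graph, Chekuri and Chuzhoy \cite{CC} proved
that a graph of tree-width $k$ has a minor of size polynomial in $k$ that keeps
the tree-width up to a polylogarithmic factor. In a planar graph, a grid minor
with $O(k^2)$ edges keeps it up to a constant factor \cite{RST}.
Theorem~\ref{size} shows that some loss is unavoidable. A minor of polynomial
size cannot in general keep the tree-width exactly, or even to within an
additive $o(k/\log^2k)$.

Lagergren \cite{Lag} proved that the size of an excluded minor for tree-width
$k$ is at most doubly exponential in $k^5$. We know of no earlier
superpolynomial lower bound on the size. The best lower bound on the number of
excluded minors that we know of is $2^{\Omega(k\log k)}$, due to Gupta, Kaller
and Shermer \cite{GKS}. For path-width, exponentially large excluded minors have
long been known \cite{Kin,TUK}; see \cite{KKKO} for matroid path-width. Those
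examples are trees, built by joining three copies of one tree to force an extra
unit of width. We borrow the idea of gaining one unit from several copies. The
mechanism has to be different, because a tree-decomposition can handle the three
copies in separate branches at no cost.

We do not prove a matching upper bound. The square root arises because the $j$th
doubling in our constructions adds about $2j$ vertices to the bags, and we
suspect that this cost cannot be avoided.

\begin{conj}
Every excluded minor for tree-width $k$ has at most $2^{k^{1/2+o(1)}}$ edges.
\end{conj}

\section{Proof of Theorem \ref{size}}

A {\sl strip of order $b$} is a graph $G$ together with disjoint sets
$L,R\subseteq V(G)$, each of size $b\geq1$, that are joined by $b$
vertex-disjoint paths. A {\sl layout} of the strip is a tree-decomposition whose
tree is a path, with first bag $L$ and last bag $R$.

For lower bounds we use a variant of the usual interval model of path-width. A
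{\sl sweep} of the strip assigns a non-empty closed interval
$I(v)\subseteq\mathbb R$ to each vertex $v$ so that
\begin{itemize}
\item[(i)] adjacent vertices have intersecting intervals; and
\item[(ii)] $I(v)$ is unbounded below if and only if $v\in L$, and unbounded
above if and only if $v\in R$.
\end{itemize}
A vertex $v$ is {\sl active} at time $t$ if $t\in I(v)$ and $I(v)\neq\{t\}$. The
{\sl width} of the sweep is the largest number of vertices that are active at
one time. Vertices whose intervals are single points are never counted; they
account for the side branches of a tree-decomposition. For a subgraph $F$, let
$I(F)$ be the union of the intervals of its vertices.

\begin{lem}\label{connected}
Let $F$ be a connected subgraph of a strip, and let $I$ be a sweep. Then $I(F)$
is an interval. If $t\in I(F)$ and $I(F)\neq\{t\}$, then $F$ has a vertex that
is active at time $t$.
\end{lem}

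\begin{proof}
The first assertion follows from (i). In the second, $t$ is a limit point of
$I(F)$. Hence it is a limit point of one of the finitely many closed intervals
$I(v)$ with $v\in V(F)$.
\end{proof}

In particular, a path from $L$ to $R$ has an active vertex at every time. We use
Lemma~\ref{connected} without further reference.

\begin{lem}\label{tree-to-sweep}
Suppose that a strip has a tree-decomposition with bags of size at most $p$, in
which some bag contains $L$ and some bag contains $R$. Then it has a sweep of
width at most $p$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be a path in the tree from a node whose bag contains $L$ to
a node whose bag contains $R$. Give each node of the tree the index $i$ of the
nearest $x_i$. Let $I(v)$ be the smallest interval containing the indices of all
nodes whose bags contain $v$, extended to $-\infty$ if $v\in L$ and to $+\infty$
if $v\in R$. This is a sweep.

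If $I(v)$ is not a point, then the subtree of $v$ meets the path, and so it
contains $x_i$ for every $i\in I(v)\cap\{1,\dots,n\}$. Hence all vertices that
are active at time $t$ lie in the bag of $x_i$, where $i$ is a member of
$\{1,\dots,n\}$ nearest to $t$.
\end{proof}

An {\sl $a\times m$ grid} has $a$ rows and $m$ columns, which we regard as
paths. A {\sl cross} is the union of a row and a column. Any two crosses
intersect.

\begin{lem}\label{grid}
Suppose that a strip contains a grid with $m$ columns, and let $I$ be a sweep of
width less than $m$. Then there is a time $\tau$ such that $\tau\in I(P)$ for
every row $P$ of the grid.
\end{lem}

\begin{proof}
The intervals of the crosses intersect pairwise, so they have a common point
$\tau$. Some column $C$ has no active vertex at time $\tau$. If
$\tau\notin I(C)$, then $\tau\in I(P)$ for each row $P$, because
$\tau\in I(P\cup C)$. Otherwise $I(C)=\{\tau\}$, and the conclusion holds
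because every row meets $C$.
\end{proof}

We now give the construction. Fix $k$ and $s$ as in Theorem~\ref{size}, and set
\[
m:=k+1,\qquad J:=\lfloor\sqrt{k/s}\rfloor-3,\qquad q:=k+1-s(J^2+3J+6).
\]
Then $J\geq0$, and $q\geq 0$ since $s(J+3)^2\leq k$. For $0\leq j\leq J$ set
\[
b_j:=q+s(j^2+j+4),\qquad h_j:=2s(j+1),\qquad p_j:=b_j+h_j.
\]
Thus $p_J=k+1=m$, and
\begin{equation}\label{numbers}
b_{j+1}=b_j+h_j,\qquad p_{j+1}=p_j+h_j+2s,\qquad b_j+1+s\leq p_j\leq 2b_j-2s.
\end{equation}

A {\sl switch} is a grid with $m$ columns that is attached to the rest of the
graph only at the vertices of its first column. These vertices are its
{\sl terminals}. Each row starts at a terminal.

We define strips $(G_j,L_j,R_j)$ of order $b_j$. The graph $G_0$ is the disjoint
union of a matching with $q+2s$ edges and a switch with $4s$ rows, called a
{\sl base switch}. Let $Q$ be the first $2s$ terminals of the switch and $Q'$
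the last $2s$. The set $L_0$ consists of $Q$ and one end of each matching edge,
and $R_0$ consists of $Q'$ and the other ends.

Given $G_j$ with $j<J$, write $b,h,p$ for $b_j,h_j,p_j$, and call a $b\times m$
grid a {\sl block}. Arrange the following disjoint graphs from left to right:
\begin{itemize}
\item $s$ {\sl left} blocks;
\item a copy $(G^1,L^1,R^1)$ of $G_j$;
\item $s$ {\sl middle} blocks;
\item a copy $(G^2,L^2,R^2)$ of $G_j$;
\item $s$ {\sl right} blocks.
\end{itemize}
Join the right side of each to the left side of the next by a perfect matching,
in order from top to bottom. Call the resulting graph $F$. To obtain $G_{j+1}$,
make two additions to $F$.
\begin{itemize}
\item[(a)] Add a set $Y=\{y_1,\dots,y_s\}$. Join $y_i$ to every vertex in the
bottom rows of the $i$th left block and the $(s+1-i)$th right block.
\item[(b)] Add a switch with $2h+s$ rows. Its terminals are, in order, a set $Q$
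of size $h$, a set $Z=\{z_1,\dots,z_s\}$, and a set $Q'$ of size $h$. Join $z_i$
to every vertex in the top row of the $i$th middle block.
\end{itemize}
Let $L_{j+1}$ consist of $Q$ and the first column of $F$, and let $R_{j+1}$
consist of $Q'$ and the last column of $F$. The switch contains $h$ disjoint
paths from $Q$ to $Q'$, so $G_{j+1}$ is a strip of order $b+h=b_{j+1}$.

Each $G_j$ has a plane drawing in a rectangle with $L_j$ on the left side and
$R_j$ on the right side. For the inductive step, draw $Y$ below $F$, with $y_1$
outermost. Draw the switch above $F$, turned so that its first column is at the
bottom. Then $Q$ and $Q'$ lie on the outer face, next to the first and last
columns of $F$ respectively. The drawing of $G_0$ is similar. Note also that
$G_j$ contains $2^j$ disjoint base switches.

The idea is that every sweep must cross the switch at some time. It is expensive
to do so between the two copies of $G_j$. Crossing earlier adds $s$ to the cost
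of the first copy, and crossing later adds $s$ to the cost of the second. So the
extra cost cannot be avoided unless one of the copies has become cheaper.

\begin{lem}\label{planar-lower}
Every sweep of $G_j$ has width at least $p_j$.
\end{lem}

\begin{proof}
Suppose that $G_0$ has a sweep of width less than $p_0\leq m$, and apply
Lemma~\ref{grid} to its switch. Each row starts in $L_0\cup R_0$, so each row
has an active vertex at time $\tau$. So does each matching edge. This gives
$q+6s=p_0$ active vertices, a contradiction.

Now assume the lemma for $G_j$, and suppose that $G_{j+1}$ has a sweep $I$ of
width less than $p_{j+1}=p+h+2s\leq m$. The switch added in (b) always has at
least $h$ active vertices. Hence, by \eqref{numbers}, $F$ always has fewer than
$2b$. Fix $b$ disjoint paths in $F$ from its first column to its last, following
the rows of the blocks, and call them {\sl tracks}.

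In what follows a column means a column of one of the $3s$ blocks. A column $C$
is {\sl passed} at time $t$ if $I(C)\subseteq(-\infty,t)$, and {\sl pending} if
$I(C)\subseteq(t,\infty)$. We claim that, at every time $t$,
\begin{itemize}
\item[(1)] no pending column lies to the left of a passed column; and
\item[(2)] every block has a column that is passed or pending.
\end{itemize}
If (1) fails, then each track has an active vertex before the pending column and
another after the passed column. This gives $2b$ active vertices in $F$. For
(2), each block has a column $C$ with no active vertex. If $C$ is neither passed
nor pending, then $I(C)=\{t\}$. Then each track has an active vertex on each
side of $C$, which is again impossible.

Let $\sigma$ be the maximum of $\min I(C)$ over the columns $C$ of the left
blocks, where $\min I(C)=-\infty$ for the first column. Let $\sigma'$ be the
minimum of $\max I(C)$ over the columns of the middle blocks. Both numbers are
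finite, and $\sigma\leq\sigma'$ by (1). Define
$\phi(t):=\max\{\sigma,\min\{t,\sigma'\}\}$. For $v\in V(G^1)$, let $I_1(v)$ be
$\phi(I(v))$, extended to $-\infty$ if $v\in L^1$ and to $+\infty$ if
$v\in R^1$. Then $I_1$ is a sweep of $G^1$, so it has at least $p$ active
vertices at some time $t_1$. Outside $[\sigma,\sigma']$ it has only $b<p$ active
vertices, so $t_1\in[\sigma,\sigma']$.

We show that $F$ has at least $p$ vertices that are active for $I$ at time
$t_1$. Let $v$ be active for $I_1$ at that time. If $v\notin L^1\cup R^1$, then
$v$ is active for $I$. If $v\in L^1$, let $P$ be the part of its track from the
first column of $F$ up to $v$. Either $\max I(v)\geq t_1$, or $t_1=\sigma$ and
$P$ meets the column that defines $\sigma$. In both cases $I(P)$ contains
$(-\infty,t_1]$, so $P$ has an active vertex. If $v\in R^1$, argue in the same
way with $\sigma'$ and the part of the track from $v$ onwards. These parts of
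tracks are pairwise disjoint and avoid $V(G^1)-(L^1\cup R^1)$, so the active
vertices found are distinct.

At time $t_1$, no column of a left block is pending and no column of a middle
block is passed. By (1) and (2), every left block therefore has a passed column,
and every middle or right block has a pending column.

By symmetry there is a time $t_2$ at which $F$ has at least $p$ active vertices,
no column of a middle block is pending, every left or middle block has a passed
column, and every right block has a pending column. Some column of a middle
block is pending at $t_1$ and not at $t_2$, so $t_1<t_2$.

Each $y_i$ has a neighbour in a column that is passed at $t_1$ and a neighbour
in a column that is pending at $t_2$. Hence all of $Y$ is active throughout
$[t_1,t_2]$. Similarly, each $I(z_i)$ contains a point greater than $t_1$ and a
point less than $t_2$.

Apply Lemma~\ref{grid} to the switch added in (b) to obtain a time $\tau$.
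Suppose that $\tau\leq t_1$. Then every row starting in $Q'\cup Z$ has an active
vertex at time $t_1$. Together with $F$ and $Y$, this gives at least $p+h+2s$
active vertices, a contradiction. The case $\tau\geq t_2$ is symmetric. Hence
$t_1<\tau<t_2$.

Every row starting in $Q\cup Q'$ has an active vertex at time $\tau$. By (2),
each $z_i$ has a neighbour in a column that is passed or pending at time $\tau$.
So $I(z_i)\neq\{\tau\}$, and the row starting at $z_i$ also has an active
vertex. Counting $Y$ and one vertex on each track as well, we obtain at least
\[
(2h+s)+s+b=p+h+2s
\]
active vertices at time $\tau$. This contradiction proves the lemma.
\end{proof}

For the upper bound, observe that a layout can move between two $b$-sets joined
by a perfect matching using bags of size at most $b+1$: repeatedly add a vertex
and drop its partner. In this way it can traverse a grid with $b$ rows, column
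by column. Let $\widetilde G_j$ be the strip obtained from $G_j$ by replacing
every switch with a complete graph on its terminals.

\begin{lem}\label{planar-upper}
Let $K$ be a base switch of $G_j$, with terminal sets $Q_K$ and $Q'_K$. Then
$\widetilde G_j$ has a layout with three consecutive bags
\[
O\cup Q_K,\qquad O\cup Q_K\cup Q'_K,\qquad O\cup Q'_K,
\]
where $O$ is disjoint from $Q_K\cup Q'_K$, such that the middle one has size
$p_j$ and all other bags of the layout have size at most $p_j-s$.
\end{lem}

\begin{proof}
For $j=0$, take $O:=L_0-Q_K$, start with the three displayed bags, and then move
along the matching.

For the inductive step, assume by symmetry that $K$ lies in $G^1$. Traverse $F$
(with its switches replaced) from left to right. Use bags of size at most
$b+1\leq p-s$ for the blocks and matchings, the layout given by induction for
$K$ in the first copy, and any layout with bags of size at most $p$ in the
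second copy. The last of these also exists by induction. Add $Y\cup Q'$ to all
these bags, and add $Z$ to those up to the end of the last middle block. Finally
put the bags $L_{j+1}$ and $L_{j+1}\cup Z\cup Q'$ at the start and the bag
$R_{j+1}$ at the end. This is a layout of $\widetilde G_{j+1}$.

The bag $L_{j+1}\cup Z\cup Q'$ has size $b+2h+s=p_{j+1}-s$. Up to the end of the
middle blocks we added $h+2s$ vertices to each bag. So the large bag for $K$ now
has size $p_{j+1}$, and the others have size at most $p_{j+1}-s$. The later bags
have size at most $p+h+s=p_{j+1}-s$.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{size}]
Obtain a planar graph $G$ from $G_J$ by adding a $b_J\times m$ grid on each
side. Join the last column of one grid to $L_J$, and the first column of the
other to $R_J$, by perfect matchings.

Suppose that $G$ has a tree-decomposition with bags of size at most $k$. By the
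Helly property of subtrees, for each of the two new grids some bag meets all its
crosses. Since $k<m$, this bag misses a column, and so it meets every row.
Contract each row onto its neighbour in $L_J\cup R_J$. We obtain a
tree-decomposition of $G_J$ with bags of size at most $k$, in which one bag
contains $L_J$ and one contains $R_J$. As $p_J=k+1$, this contradicts
Lemmas~\ref{tree-to-sweep} and~\ref{planar-lower}. Hence $\tw(G)\geq k$.

Let $K$ be any base switch. Take the layout from Lemma~\ref{planar-upper} and
extend it across the two new grids. The terminals of each switch form a clique
of $\widetilde G_J$, so they lie in a bag. For a switch other than $K$, this bag
can be chosen different from the large bag. Attach there a branch that traverses
the switch column by column. The bags of this branch have size at most
$4s+1\leq p_0-s$ or $2h_j+s+1\leq p_{j+1}-s$ for some $j<J$. We obtain a
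tree-decomposition of $G$ with one bag of size $k+1$ and all others of size at
most $k+1-s$. Thus $\tw(G)=k$.

Let $G^-$ be obtained from $G$ by deleting the edges and the non-terminal
vertices of $K$. Discard the branch for $K$ and the large bag, and make the two
neighbours of the large bag on the layout adjacent. This gives a
tree-decomposition of $G^-$ with bags of size at most $k+1-s$, in which $Q_K$
and $Q'_K$ lie in adjacent bags. Consequently, every graph obtained from $G^-$
by identifying some terminals of $K$ has tree-width at most $k-s$.

Now let $H$ be a minor of $G$ with at most $2^{\sqrt{k/s}-4}<2^J$ edges. Regard
$E(H)$ as a subset of $E(G)$. There are $2^J$ disjoint base switches, so we may
choose $K$ with $E(K)\cap E(H)=\emptyset$. Then $H$ is a minor of a graph
obtained from $G$ by deleting or contracting each edge of $K$. Apart from
isolated vertices, that graph arises from $G^-$ by identifying some terminals of
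$K$. Hence $\tw(H)\leq k-s$.
\end{proof}

\section{Proof of Theorem \ref{number}}

To count excluded minors we use a more economical, non-planar form of the
construction. In it, a constant fraction of the vertices survive unchanged in
every minor of the same tree-width.

A {\sl cell} is a Hamilton cycle of the complete bipartite graph $K_{12,12}$,
regarded as a strip in which $L$ and $R$ are the two parts. In this section we
set
\[
b_j:=j^2+2j+12,\qquad h_j:=2j+3,\qquad p_j:=(j+2)^2+10.
\]
Then
\begin{equation}\label{numbers2}
b_{j+1}=b_j+h_j,\qquad p_{j+1}=p_j+h_j+2=b_j+2h_j+1,\qquad p_j+2\leq 2b_j.
\end{equation}

We define {\sl $j$-chains} recursively. A $j$-chain is a strip of order $b_j$
with disjoint {\sl layers} $W_0,\dots,W_{2^j}$ of size $12$. The first layer
lies in $L$, the last lies in $R$, and the others avoid $L\cup R$. The subgraph
induced by the layers is a union of $2^j$ cells, one between each two
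consecutive layers.

A $0$-chain is a cell. Given disjoint $j$-chains $(G^1,L^1,R^1)$ and
$(G^2,L^2,R^2)$, write $b,h,p$ for $b_j,h_j,p_j$. Identify $R^1$ with $L^2$ by a
bijection that takes the last layer of $G^1$ to the first layer of $G^2$, and
call the resulting graph $F$. Add a complete graph on $Q\cup Q'$, where $Q$ and
$Q'$ are disjoint new sets of size $h$, and add one more vertex $y$. Choose
$x\in Q$ and $x'\in Q'$. Join $x$ to every vertex of $G^1$, join $x'$ to every
vertex of $G^2$, and join $y$ to every vertex of $F$. The result, with
$L:=L^1\cup Q$ and $R:=R^2\cup Q'$, is a $(j+1)$-chain.

Every choice of cells between the consecutive layers occurs in some $j$-chain.

\begin{lem}\label{chain-lower}
Every sweep of a $j$-chain has width at least $p_j$.
\end{lem}

\begin{proof}
Let $a(v)$ and $z(v)$ denote the left and right endpoints of $I(v)$. In a cell,
choose $u\in L$ with $z(u)$ least. At time $z(u)$, all of $L$ and both
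neighbours of $u$ are active. So the width is at least $14=p_0$.

Assume the lemma for $j$, and suppose that a $(j+1)$-chain has a sweep of width
less than $p+h+2$. The intervals of the clique $Q\cup Q'$ have a common point
$\tau$. Thus $Q$ is active at all times $t\leq\tau$, and $Q'$ is active at all
times $t\geq\tau$. By \eqref{numbers2}, $F$ always has fewer than $2b$ active
vertices. Set
\[
\alpha:=\min_{v\in V(F)}z(v),\qquad \beta:=\max_{v\in V(F)}a(v),\qquad
\beta_1:=\max_{v\in V(G^1)}a(v).
\]
If $\alpha\geq\beta$, then $L^1\cup R^2$ is active at time $\alpha$. If
$\alpha>\beta_1$, then $L^1\cup R^1$ is active at time $\alpha$. Both are
impossible, so $\alpha<\beta$ and $\alpha\leq\beta_1\leq\beta$. It follows that
$y$ is active throughout $[\alpha,\beta]$. Moreover, $x$ is active at all times
$t\leq\beta_1$.

Restrict the sweep to $G^1$ and extend the intervals of $R^1$ to $+\infty$. This
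is a sweep of $G^1$, so it has at least $p$ active vertices at some time $t_1$.
None of its intervals ends before $\alpha$ or starts after $\beta_1$, so we may
choose $t_1\in[\alpha,\beta_1]$.

Take $b$ disjoint paths in $G^2$ from $R^1=L^2$ to $R^2$. If $v\in R^1$ is
active at time $t_1$ in the new sweep, then $a(v)\leq t_1$. So the path starting
at $v$ has a vertex that is active at time $t_1$ in the original sweep. Hence,
in the original sweep, $x$, $y$ and at least $p$ vertices of $F$ are active at
time $t_1$. By symmetry there is a time $t_2\in[\alpha,\beta]$ at which $x'$,
$y$ and at least $p$ vertices of $F$ are active.

If $\tau\leq t_1$, then $Q'$ is also active at time $t_1$, giving $p+h+2$ active
vertices. The case $\tau\geq t_2$ is symmetric. Otherwise $t_1<\tau<t_2$. Then
$Q\cup Q'\cup\{y\}$ and at least $b$ vertices of $F$ are active at time $\tau$,
giving $b+2h+1=p+h+2$. Each case is a contradiction.
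\end{proof}

Let $C$ be a cell with parts $L_C$ and $R_C$. Write its cycle as
$u_1v_1u_2v_2\cdots u_{12}v_{12}u_1$, with each $u_i\in L_C$, and set
\[
B_i:=\{u_i,\dots,u_{12}\}\cup\{v_1,\dots,v_i\}\cup\{v_{12}\}.
\]
Then $L_C,B_1,\dots,B_{12},R_C$ is a layout of $C$. We record two facts about
it.
\begin{itemize}
\item[(A)] Its bags have size at most $14$, and those of size $14$ contain both
$u_{12}$ and $v_{12}$. Any given edge of $C$ can be labelled $u_{12}v_{12}$.
\item[(B)] Removing $v_{12}$ from $B_1,\dots,B_{11}$ gives a layout of
$C\del u_1v_{12}$ with bags of size at most $13$. Any given edge of $C$ can be
labelled $u_1v_{12}$.
\end{itemize}

\begin{lem}\label{chain-upper}
In a $j$-chain one can assign to each cell $C$ a set $O_C$ of $p_j-14$ vertices
outside $C$ so that the following hold.
\begin{itemize}
\item[(i)] For each $C$, some layout has consecutive bags $O_C\cup L_C$,
$O_C\cup V(C)$ and $O_C\cup R_C$, and all its bags other than $O_C\cup V(C)$
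have size at most $p_j-1$.
\item[(ii)] If $u$ lies in a layer and $uv$ is an edge that belongs to no cell,
then $v\in O_C$ for some cell $C$ containing $u$.
\end{itemize}
\end{lem}

\begin{proof}
For $j=0$, take $O_C:=\emptyset$.

In a layout as in (i), we may replace the bag $O_C\cup V(C)$ by the bags
$O_C\cup B$, where $B$ runs through any layout of $C$. This is because the only
edges between $L_C$ and $R_C$ are those of $C$. By (A), the lemma for $j$
therefore gives every $j$-chain a layout with bags of size at most $p_j$.

Now let $C$ be a cell of a $(j+1)$-chain, say in $G^1$. Use the following bags,
in order:
\begin{itemize}
\item $L^1\cup Q$ and $L^1\cup Q\cup Q'$;
\item the bags of the layout of $G^1$ for $C$, each with $Q'\cup\{x,y\}$ added;
\item the bags of a layout of $G^2$ with bags of size at most $p$, each with
$Q'\cup\{y\}$ added;
\item $R^2\cup Q'$.
\end{itemize}
Add $Q'\cup\{x,y\}$ to $O_C$. Then (i) follows from \eqref{numbers2}. For a cell
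in $G^2$, use the mirror image of this layout and add $Q\cup\{x',y\}$ to $O_C$.
Each new edge at a layer vertex of $G^1$ goes to $x$ or $y$, unless that vertex
also lies in $G^2$ and the edge goes to $x'$. The same holds symmetrically for
$G^2$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{number}]
Set $J:=\lfloor\sqrt{k-8}\rfloor-2$, $N:=2^J$ and $q:=k+2-p_J$. For large $k$ we
have $J\geq\sqrt k-4$ and $0\leq q\leq 2J+4$. Take a $J$-chain, make each of $L$
and $R$ a clique, and add a set $U$ of $q$ vertices, each adjacent to all other
vertices. Call the resulting graph $G$.

Every clique lies in a bag of every tree-decomposition, and adding a vertex
adjacent to all others raises the tree-width by one. So
Lemmas~\ref{tree-to-sweep} and~\ref{chain-lower} give $\tw(G)\geq p_J-1+q=k+1$.
Hence $G$ has a minor $H$ that is an excluded minor for tree-width $k$.

Let $D$ be the subgraph of $G$ induced by the layers $W_1,\dots,W_{N-1}$. We
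claim that
\begin{equation}\label{essential}
\begin{aligned}
&\tw(G\del e)\leq k\ \text{ for every edge $e$ of a cell, and}\\
&\tw(G/e)\leq k\ \text{ for every edge $e$ with an end in $D$.}
\end{aligned}
\end{equation}
For a cell $C$, take the layout in Lemma~\ref{chain-upper}(i) and add $U$ to
every bag. This is a tree-decomposition of $G$ in which all bags but one have
size at most $k+1$. Replacing the exceptional bag by means of (B) proves the
first assertion.

For the second, let $e=uv$ with $u\in V(D)$. By Lemma~\ref{chain-upper}(ii),
there is a cell $C$ containing $u$ such that $e\in E(C)$ or $v\in O_C\cup U$.
Label $C$ so that $e=u_{12}v_{12}$ in the first case and $u\in\{u_{12},v_{12}\}$
in the second. Replace the exceptional bag by means of (A). Now all bags have
size at most $k+2$, and those of size $k+2$ contain both $u$ and $v$. This
proves \eqref{essential}.

Represent the vertices of $H$ by disjoint connected branch sets in $G$, and
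recall that $\tw(H)>k$. By the first line of \eqref{essential}, every vertex of
$D$ lies in a branch set. By the second line, that branch set is a singleton. By
the first line again, every edge of $D$ is an edge of $H$. Thus $D$ is an
induced subgraph of $H$.

It remains to count. The graph $K_{12,12}$ has $12!\,11!/2$ Hamilton cycles.
Hence, on fixed labelled layers, there are $(12!\,11!/2)^{N-2}$ choices for $D$.
The graph $G$, and so also $H$, has at most
\[
12(N+1)+\sum_{j<J}2^{J-j-1}(4j+7)+q\ \leq\ n:=23N+2J+16
\]
vertices. For a fixed $H$, the labelled graph $D$ is determined by its embedding
in $H$ as an induced subgraph. There are at most $2^n$ choices for the image of
$V(D)$ and at most $n^{12}$ for the image of $W_1$. These determine the image of
every layer, since $W_i$ is the set of vertices at distance $i-1$ from $W_1$ in
$D$. There are then $(12!)^{N-1}$ ways to order the layers internally. So the
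number of non-isomorphic graphs $H$ is at least
\[
\frac{(12!\,11!/2)^{N-2}}{2^n\,n^{12}\,(12!)^{N-1}}
=\frac{(11!/2)^{N-2}}{12!\;2^n\,n^{12}}.
\]
Since $11!/2>2^{24.2}$, this is at least $2^{1.2N-O(J)}$. For large $k$ it
exceeds $2^N\geq 2^{2^{\sqrt k-4}}$.
\end{proof}

To pass to matroids we need the following result.

\begin{thm}[\cite{HW}]\label{HWthm}
If $G$ is a graph with at least one edge, possibly with parallel edges, then the
tree-width of the cycle matroid $M(G)$ equals $\tw(G)$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{matroids}]
Apply Theorem~\ref{size} with $k+1$ in place of $k$ and with $s=1$. The
resulting planar graph has a minor that is an excluded minor for tree-width $k$,
and this minor has more than $2^{\sqrt k-4}$ edges.

Let $H$ be any excluded minor for tree-width $k\geq 8$. Every proper minor of
$M(H)$ is the cycle matroid of a proper minor of $H$, up to loops and parallel
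elements. So, by Theorem~\ref{HWthm}, $M(H)$ is an excluded minor for the
matroids of tree-width at most $k$.

Moreover, $H$ is $3$-connected. Otherwise, split $H$ into two sides along a
minimum vertex cut $S$ with $|S|\leq 2$. Each side, with $S$ made a clique, is a
proper minor of $H$. Joining tree-decompositions of the two sides at bags
containing $S$ then gives $\tw(H)\leq k$, a contradiction. By Whitney's theorem
\cite{Whitney}, $3$-connected simple graphs with isomorphic cycle matroids are
isomorphic. The last assertion therefore follows from Theorem~\ref{number}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} C. Chekuri and J. Chuzhoy, Degree-3 treewidth sparsifiers,
{\sl Proc. 26th ACM--SIAM Symposium on Discrete Algorithms} (2015), 242--255.

\bibitem{CW} R. Chen and G. Whittle, Intertwining connectivity in matroids,
arXiv:1403.0997 (2014).

\bibitem{GKS} A. Gupta, D. Kaller and T. Shermer, On the complements of partial
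$k$-trees, {\sl Proc. ICALP 1999}, Lecture Notes in Comput. Sci. 1644, 382--391.

\bibitem{HW} P. Hlin\v{e}n\'y and G. Whittle, Matroid tree-width,
{\sl European J. Combin.} 27 (2006), 1117--1128; addendum, {\sl ibid.} 30
(2009), 1036--1044.

\bibitem{HZ} T. Huynh and S. H. M. van Zwam, Intertwining connectivities in
representable matroids, {\sl SIAM J. Discrete Math.} 28 (2014), 188--196.

\bibitem{KKKO} M. M. Kant\'e, E. J. Kim, O. Kwon and S. Oum, Obstructions for
matroids of path-width at most $k$ and graphs of linear rank-width at most $k$,
arXiv:2109.12291.

\bibitem{Kin} N. G. Kinnersley, The vertex separation number of a graph equals
its path-width, {\sl Inform. Process. Lett.} 42 (1992), 345--350.

\bibitem{Lag} J. Lagergren, Upper bounds on the size of obstructions and
intertwines, {\sl J. Combin. Theory Ser. B} 73 (1998), 7--40.

\bibitem{RST} N. Robertson, P. Seymour and R. Thomas, Quickly excluding a planar
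graph, {\sl J. Combin. Theory Ser. B} 62 (1994), 323--348.

\bibitem{TUK} A. Takahashi, S. Ueno and Y. Kajitani, Minimal acyclic forbidden
minors for the family of graphs with bounded path-width, {\sl Discrete Math.}
127 (1994), 293--304.

\bibitem{Tutte} W. T. Tutte, Menger's theorem for matroids, {\sl J. Res. Nat.
Bur. Standards Sect. B} 69B (1965), 49--53.

\bibitem{Whitney} H. Whitney, 2-isomorphic graphs, {\sl Amer. J. Math.} 55
(1933), 245--254.

\end{thebibliography}

\end{document}
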